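\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{On extremal areas of amoebas of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the amoeba of a line in general position in $(\C^*)^n$ has area between $\frac\pi2\, n\log n$ and $\pi^2(\sqrt1+\cdots+\sqrt{n-1})$, where the first bound is optimal up to $O(n)$ and the second is the exact supremum for every $n\geq 3$. Together with a description of the minimizers for $n=3$, this proves three statements conjectured by Nisse.
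\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}
The amoeba of a subvariety of $(\C^*)^n$, introduced by Gelfand, Kapranov and Zelevinsky in \cite{GKZ}, is its image under the map $\Log(z)=(\log|z_1|,\ldots,\log|z_n|)$. Amoebas of curves are unbounded, but they have finite area. For plane curves, the largest possible area is $\pi^2$ times the area of the Newton polygon, and it is attained by Harnack curves, see \cite{PR,MR}.

\medskip
Much less is known in higher codimension. Finiteness of the volume was proved by Madani and Nisse \cite{MN}. Mikhalkin \cite{Mik} obtained bounds for half-dimensional varieties and asked for the extremal volumes in the case of linear spaces. For lines in $(\C^*)^n$, the extremal areas were not known for any $n\geq3$, and neither was their order of growth in $n$.

\medskip
We say that a line in $(\C^*)^n$, $n\geq 2$, is in general position if its closure meets the $n+1$ coordinate hyperplanes of $\mathbb{CP}^n$ in distinct points. After a rescaling of the coordinates, which only translates the amoeba, such a line has the form
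$$
L_a=\{(t-a_1,\ldots,t-a_n),\ t\in\C\setminus\{a_1,\ldots,a_n\}\}
$$
with distinct $a_1,\ldots,a_n\in\C$. We denote by $A(a)$ the area of its amoeba, that is, the two-dimensional Hausdorff measure in $\R^n$. We denote by $M(a)$ the area counted with the multiplicity of $\Log$.

\medskip
These quantities were studied by Nisse in \cite{N1,N2}. He obtained the bounds
\begin{equation}\label{old}
\pi^2\binom n2^{1/2}\leq M(a)\leq \pi^2\binom n2,
\end{equation}
showed that $A(a)$ is asymptotic to $\frac\pi2 n\log n$ in several random models, and computed the limit of $M(a)$ when the points split into nested clusters. He also proposed the three conjectures below. The second one is the inequality part of a longer conjecture, whose assertions about the critical points of $M$ we do not consider.

\begin{conjecture}\label{conjlow}
\cite[Conjecture 33.1]{N1}
There is a constant $c>0$ such that $A(a)\geq c\,n\log n$ for all $n$ and all lines $L_a\subset(\C^*)^n$.
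\end{conjecture}

\begin{conjecture}\label{conjup}
\cite[Conjecture 10.8]{N2}
Every line $L_a\subset(\C^*)^3$ satisfies $M(a)<(1+\sqrt2)\pi^2$.
\end{conjecture}

\begin{conjecture}\label{conjmin}
\cite[Conjecture 31.2]{N1}
The area $A(0,\alpha,1)$ is a strictly decreasing function of $\alpha\in(0,\frac12]$. Thus the lines $L_a\subset(\C^*)^3$ of least area are exactly those for which one of the points $a_i$ is the midpoint of the other two.
\end{conjecture}

We prove all three statements, the first two in a stronger form. Namely, every line $L_a\subset(\C^*)^n$ with $n\geq3$ satisfies
$$
\frac{\pi}{2}\,n\log n\ \leq\ A(a)\ \leq\ M(a)\ <\ \pi^2\sum_{k=1}^{n-1}\sqrt k .
$$
The right hand side is the supremum of $A(a)$, and the left hand side differs from the infimum by $O(n)$. The main tool is a family of convex polygons $K_s(t)$ whose areas, integrated over $t$, do not depend on $a$.

\medskip
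Section \ref{lines} recalls the integral formula for the area and an identity of Passare. In Section \ref{polygons}, we introduce the polygons $K_s(t)$ and calculate their integrated areas. In Section \ref{comparison}, we bound the Jacobian of $\Log$ from both sides by positive combinations of the areas of these polygons. We deduce the bounds above and their optimality in Section \ref{proofs}. Conjecture \ref{conjmin} is proved in Section \ref{three} by a separate calculation, and some remaining questions are listed in Section \ref{future}.

\section{Amoebas of lines}\label{lines}
In this section, we fix the notation and recall two known facts, see \cite{N1,N2,Pa}. Their proofs are short, so we include them.

\smallskip
For $z,w\in\C$, we write $[z,w]=\im(\bar zw)$ for the determinant of $z$ and $w$ viewed as vectors in $\R^2$. Lebesgue measure on $\C$ is denoted by $d^2t$, the upper half-plane by $\mathbb H$, and $\max(x,0)$ by $x_+$.

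\begin{definition}\label{defJ}
For $w=(w_1,\ldots,w_n)\in\C^n$, we define
$$
J(w)=\Big(\sum_{i<j}[w_i,w_j]^2\Big)^{1/2}.
$$
For a line $L_a$, we put $w_i(t)=\frac1{t-a_i}$ and $J(t)=J(w(t))$. It is convenient to also put $a_0=\infty$ and $w_0=0$.
\end{definition}

The number $J(w)$ is the area of the parallelogram spanned by the vectors $\re w$ and $\im w$ in $\R^n$. In particular,
\begin{equation}\label{amgm}
J(w)\leq\frac12\sum_{i=1}^n|w_i|^2.
\end{equation}

\begin{lemma}\label{areaformula}
We have $M(a)=\int_\C J(t)\,d^2t$. If the points $a_1,\ldots,a_n$ are collinear, then $A(a)=\frac12M(a)$. Otherwise $A(a)=M(a)$.
\end{lemma}
\begin{proof}
The derivatives of $(\log|t-a_i|)_i$ with respect to $\re t$ and $\im t$ are $\re w(t)$ and $-\im w(t)$, so the first claim is the area formula. Two distinct points $t,t'$ have the same image if and only if all of the $a_i$ lie on the perpendicular bisector of the segment from $t$ to $t'$. Hence the map is injective if the $a_i$ are not collinear, and otherwise it is two-to-one away from the line through them.
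\end{proof}

\begin{lemma}\label{passare}
\cite{Pa}
Let $i,j,k\in\{0,\ldots,n\}$ be distinct. Let $D$ be either of the two discs in the Riemann sphere bounded by the circle through $a_i,a_j,a_k$. Then
$$
\int_D\big|[w_i-w_k,\,w_j-w_k]\big|\,d^2t=\frac{\pi^2}2 .
$$
\end{lemma}
\begin{proof}
The integrand is the absolute value of the Jacobian of
$$
t\mapsto\Big(\log\Big|\frac{t-a_i}{t-a_k}\Big|,\ \log\Big|\frac{t-a_j}{t-a_k}\Big|\Big),
$$
where $t-a_0$ is to be read as $1$. Let $z$ be the M\"obius coordinate in which $a_i,a_j,a_k$ become $0,1,\infty$. Up to a translation, the map becomes $z\mapsto(\log|z|,\log|z-1|)$, and by symmetry we may assume that $D$ becomes $\mathbb H$. By the Cauchy--Riemann equations, this map has the same Jacobian as $z\mapsto(\arg z,\arg(z-1))$. The latter is a diffeomorphism of $\mathbb H$ onto the triangle $\{0<\theta<\theta'<\pi\}$, which has area $\frac{\pi^2}2$.
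\end{proof}

In particular,
\begin{equation}\label{pair}
\int_\C|[w_i,w_j]|\,d^2t=\pi^2,\qquad 1\leq i<j\leq n.
\end{equation}
The bounds \eqref{old} follow from \eqref{pair} by the Minkowski and triangle inequalities.

\section{Polygons with constant integrated area}\label{polygons}
In this section, we extend \eqref{pair} to a one-parameter family of identities which involve all of the points $a_i$ at once.

\begin{definition}\label{defK}
For $s>0$, let $Q_s$ be the polytope $\{x\in[0,1]^n,\ \sum_i x_i\leq s\}$. For $w\in\C^n$, we define the convex polygon
$$
K_s(w)=\Big\{\sum_{i=1}^nx_iw_i,\ x\in Q_s\Big\}\subset\C .
$$
For a line $L_a$, we write $K_s(t)=K_s(w(t))$.
\end{definition}

These polygons are close relatives of the zonoid trimmed regions of \cite{KM}. The polygon $K_1(w)$ is the convex hull of $0,w_1,\ldots,w_n$. For $s\geq n$, the polygon $K_s(w)$ is the Minkowski sum of the segments from $0$ to $w_i$, and its area is $\sum_{i<j}|[w_i,w_j]|$.

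\smallskip
We call $a$ generic if no four of the points $a_0,\ldots,a_n$ lie on a circle in the Riemann sphere. In particular, no three of $a_1,\ldots,a_n$ are then collinear.

\begin{definition}\label{defregion}
Let $a$ be generic. A \emph{region} is an open subset $D\subset\C$ of one of the following two types.
\begin{enumerate}
\item A half-plane whose boundary contains two points $a_i,a_j$ with $i,j\geq1$. We put $b(D)=2$ and $J_D=|[w_i,w_j]|$.
\item A bounded disc whose boundary contains three points $a_i,a_j,a_k$. We put $b(D)=3$ and $J_D=|[w_i-w_k,w_j-w_k]|$.
\end{enumerate}
In both cases, $p(D)$ denotes the number of the points $a_1,\ldots,a_n$ that lie in $D$.
\end{definition}

We denote by $T$ the shift operator $(Tf)(s)=f(s-1)$. The next lemma uses the lifting to a paraboloid, which is familiar from the theory of higher order Voronoi diagrams, see \cite{Au}.

\begin{lemma}\label{tiling}
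Let $a$ be generic, and suppose that $t$ is not on the boundary of any region. Then
$$
\Area K_s(t)=\frac12\sum_{D\ni t}J_D(t)\cdot T^{p(D)}(1-T)^{b(D)}s_+^2 .
$$
\end{lemma}
\begin{proof}
For $z\in K_s(t)$, consider the maximum of $\sum_i x_i|w_i|^2$ over all $x\in Q_s$ with $\sum_i x_iw_i=z$. This is a concave piecewise linear function of $z$, and its domains of linearity tile $K_s(t)$. For $c\in\C$, let $F_c$ be the face of $Q_s$ on which $\sum_i\nu_ix_i$ is maximal, where
$$
\nu_i=|w_i|^2-2\re(\bar cw_i)=|w_i-c|^2-|c|^2 .
$$
The tiles are the images of those faces $F_c$ whose image has positive area, and the gradient of our function on such a tile is $2c$.

\smallskip
For $\lambda\geq0$, let $F(c,\lambda)$ be the set of $x\in Q_s$ such that
$$
x_i=1\ \text{ if }\nu_i>\lambda,\qquad x_i=0\ \text{ if }\nu_i<\lambda,\qquad \sum_i x_i=s\ \text{ if }\lambda>0 .
$$
By linear programming duality, $F(c,\lambda)$ is nonempty for some $\lambda$, and it equals $F_c$ whenever it is nonempty. The coordinates $x_i$ that are left free correspond to the points $w_i$ on the circle $\Gamma$ given by $|z-c|^2=|c|^2+\lambda$. The point $w_0=0$ lies on $\Gamma$ if $\lambda=0$ and inside $\Gamma$ if $\lambda>0$.

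\smallskip
The M\"obius map $\zeta\mapsto\frac1{t-\zeta}$ sends $a_i$ to $w_i$ for $0\leq i\leq n$, and it sends $t$ to $\infty$. Since $a$ is generic, $\Gamma$ contains at most three of $w_0,\ldots,w_n$. It must contain exactly three of them if $F(c,\lambda)$ has dimension at least two. The preimage of the exterior of $\Gamma$ is then a region $D$ that contains $t$, and exactly $p=p(D)$ indices satisfy $\nu_i>\lambda$. Conversely, every region that contains $t$ arises in this way from a unique pair $(c,\lambda)$. A two-dimensional face determines its free coordinates, and hence $D$, so no tile is counted twice.

\smallskip
If $D$ is a half-plane, then $\lambda=0$ and $F(c,\lambda)$ is identified with
$$\{(x_i,x_j)\in[0,1]^2,\ x_i+x_j\leq s-p\}.$$
By inclusion-exclusion, this set has area $\frac12T^p(1-T)^2s_+^2$. If $D$ is a disc, then $\lambda>0$ and $F(c,\lambda)$ is identified with
$$\{(x_i,x_j,x_k)\in[0,1]^3,\ x_i+x_j+x_k=s-p\}.$$
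In the coordinates $(x_i,x_j)$, this set has area $\frac12T^p(1-T)^3s_+^2$. Both formulas give zero if the set is empty or a point. In both cases, the map to $\C$ multiplies the area by $J_D(t)$.
\end{proof}

The following count is equivalent to a classical result of Lee \cite{Lee}. We derive it by the random sampling method of Clarkson and Shor \cite{CS}.

\begin{lemma}\label{count}
For generic $a$, we have the identity of polynomials
$$
\sum_D y^{p(D)}(1-y)^{b(D)}=2n(1-y)-2(1-y^n).
$$
\end{lemma}
\begin{proof}
For a subset $S\subseteq\{a_1,\ldots,a_n\}$, let $N(S)$ be the number of regions that are disjoint from $S$ and whose $b(D)$ defining points belong to $S$. Clearly $N(S)=0$ if $|S|\leq1$, and $N(S)=2$ if $|S|=2$. If $|S|\geq3$, we view $S\cup\{\infty\}$ as a subset of the unit sphere in $\R^3$. Its convex hull is a simplicial $3$-polytope with $|S|+1$ vertices, and the regions in question are the caps cut off by the facets. By Euler's formula, there are $2|S|-2$ of them. Thus $N(S)=2|S|-2$ for all nonempty $S$.

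\smallskip
Now let $0<y<1$, and include each $a_i$ in $S$ independently with probability $1-y$. The expected value of $N(S)$ is the left hand side. By the above, it also equals $2n(1-y)-2+2y^n$.
\end{proof}

For $k\geq1$, we put $g_k(s)=s^2-(s-k)_+^2$.

\begin{theorem}\label{constant}
For all distinct $a_1,\ldots,a_n$ and all $s>0$, we have
$$
\int_\C\Area K_s(t)\,d^2t=\frac{\pi^2}2\big(ng_1(s)-g_n(s)\big).
$$
In particular, the integral does not depend on $a$.
\end{theorem}
\begin{proof}
Let $a$ be generic. By Lemma \ref{passare}, we have $\int_DJ_D\,d^2t=\frac{\pi^2}2$ for every region $D$. Hence Lemmas \ref{tiling} and \ref{count} show that the integral equals
$$
\frac{\pi^2}4\sum_DT^{p(D)}(1-T)^{b(D)}s_+^2=\frac{\pi^2}2\big(n(1-T)-(1-T^n)\big)s_+^2,
$$
as claimed.

\smallskip
An arbitrary $a$ is a limit of generic configurations, and the integrands converge for every $t\neq a_i$. Fatou's lemma for $\Area K_s(t)$ gives one inequality. Fatou's lemma for the nonnegative function $\sum_{i<j}|[w_i,w_j]|-\Area K_s(t)$, together with \eqref{pair}, gives the opposite one.
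\end{proof}

\section{Comparison between the polygons and the Jacobian}\label{comparison}
In this section, we prove two inequalities for an arbitrary $w\in\C^n$. We write $K_s=K_s(w)$ and $J=J(w)$. If $J=0$, then all $K_s$ have area zero and both inequalities are trivial, so we assume $J>0$ in the proofs.

\smallskip
The first inequality rests on Hardy's inequality \cite[Theorem 327]{HLP}, which states that for $f\geq 0$
\begin{equation}\label{hardy}
\int_0^\infty\Big(\frac1s\int_0^sf\Big)^2ds\leq4\int_0^\infty f^2 .
\end{equation}

\begin{proposition}\label{pointlow}
We have
$$
\int_0^\infty\Area K_s\,\frac{ds}{s^2}\leq2\pi J .
$$
\end{proposition}
\begin{proof}
If we apply an invertible real linear map of $\C=\R^2$ to all $w_i$, then both sides are multiplied by the absolute value of its determinant. So we may assume that $\sum_i\langle w_i,e_\theta\rangle^2=1$ for all unit vectors $e_\theta=(\cos\theta,\sin\theta)$. Then $J=1$.

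\smallskip
Let $f_\theta$ be the step function that takes the values $\langle w_i,e_\theta\rangle_+$, in decreasing order, on the intervals $(0,1),\ldots,(n-1,n)$, and vanishes on $(n,\infty)$. By Definition \ref{defK}, the support function of $K_s$ is $h_s(\theta)=\int_0^sf_\theta$. The formula for the area of a convex set in terms of its support function gives
$$
\Area K_s=\frac12\int_0^{2\pi}\big(h_s^2-(\partial_\theta h_s)^2\big)\,d\theta\leq\frac12\int_0^{2\pi}h_s^2\,d\theta .
$$
By \eqref{hardy}, we get
$$
\int_0^\infty\Area K_s\,\frac{ds}{s^2}\leq2\int_0^{2\pi}\sum_i\langle w_i,e_\theta\rangle_+^2\,d\theta=\int_0^{2\pi}\sum_i\langle w_i,e_\theta\rangle^2\,d\theta=2\pi .
$$
\end{proof}

For the second inequality, we need a particular sequence of weights.

\begin{definition}\label{weights}
For integers $m\geq1$, we define
$$
d_m=\sqrt m-\sqrt{m-1},\qquad c_m=\sum_{j\geq0}(-1)^j(d_{m+j}-d_{m+j+1}).
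$$
\end{definition}

The numbers $d_m-d_{m+1}$ decrease to zero, because so does the function $-(\sqrt x)''$. Thus $c_m>0$ and $c_m+c_{m+1}=d_m-d_{m+1}$. For any eventually constant sequence $(Z_m)_{m\geq1}$ with $Z_1=0$, summation by parts gives
\begin{equation}\label{abel}
\sum_{m\geq1}d_m(Z_{m+1}-Z_m)=\sum_{m\geq1}(c_m+c_{m+1})Z_{m+1}=\sum_{m\geq1}c_m(Z_m+Z_{m+1}).
\end{equation}

\begin{proposition}\label{pointup}
We have
$$
J\leq2\sum_{m\geq1}c_m\Area K_m .
$$
The inequality is strict if $n\geq3$ and, for all distinct $i,j,k\geq1$, the numbers $|[w_i,w_k]|$ and $|[w_j,w_k]|$ are nonzero and different.
\end{proposition}
\begin{proof}
We reorder the vectors greedily. We first choose $w_1,w_2$ so that $|[w_1,w_2]|$ is maximal. Once $w_1,\ldots,w_m$ are chosen, we take for $w_{m+1}$ a remaining vector for which
$$
P_m=\sum_{i\leq m}|[w_i,w_{m+1}]|
$$
is maximal. We put $P_m=0$ for $m\geq n$, and $Z_m=P_1+\cdots+P_{m-1}$.

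\medskip
{\bf Step 1.} We show that $J\leq\sum_md_mP_m$.

\smallskip
Fix $m<n$ and let $\mu=\max_{i\leq m}|[w_i,w_{m+1}]|$. We claim that $\mu\leq P_r$ for all $r\leq m$. For $r=1$, this holds by the choice of $w_1,w_2$. For $r\geq2$, we use the Pl\"ucker relation
$$
[w_1,w_2][w_i,w_{m+1}]=[w_1,w_i][w_2,w_{m+1}]-[w_2,w_i][w_1,w_{m+1}].
$$
Since $|[w_1,w_2]|$ is maximal, it implies
$$
\mu\leq|[w_1,w_{m+1}]|+|[w_2,w_{m+1}]|\leq\sum_{l\leq r}|[w_l,w_{m+1}]|\leq P_r ,
$$
where the last inequality holds by the choice of $w_{r+1}$. This proves the claim.

\smallskip
Let $B_m=\sum_{r\leq m}d_rP_r$, with $B_0=0$. By the claim, $B_m\geq\mu\sqrt m$ and $B_{m-1}\geq\mu\sqrt{m-1}$. Since $d_m(\sqrt m+\sqrt{m-1})=1$, we get
\begin{equation}\label{increment}
B_m^2-B_{m-1}^2=d_mP_m(B_m+B_{m-1})\geq\mu P_m\geq\sum_{i\leq m}[w_i,w_{m+1}]^2 .
\end{equation}
Adding these inequalities for $m=1,\ldots,n-1$ gives $B_{n-1}\geq J$. Under the additional assumption of the proposition, the last inequality in \eqref{increment} is strict for $m=2$, so $B_{n-1}>J$.

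\medskip
{\bf Step 2.} We show that $2\Area K_m\geq Z_m+Z_{m+1}$ for all $m\geq1$.

\smallskip
For $m\geq n$, both sides equal $2Z_n$. Let $m<n$. This step does not use the choice of the order, so by continuity we may assume that no two of the $w_i$ are parallel. Let $\Pi\subseteq K_m$ be the Minkowski sum of the segments from $0$ to $w_i$ for $i\leq m$. It has area $Z_m$.

When we slide $\Pi$ along the vector $w_{m+1}$, its $m$ leading edges sweep out $m$ parallelograms, which overlap neither each other nor $\Pi$. There is one for each $i\leq m$. It has area $|[w_i,w_{m+1}]|$ and vertices
$$
z,\quad z+w_i,\quad z+w_{m+1},\quad z+w_i+w_{m+1},
$$
where $z$ is the sum of the $w_l$ over a subset of $\{1,\ldots,m\}\setminus\{i\}$. The first three vertices are sums of at most $m$ of the vectors, so they lie in $K_m$. Hence $K_m$ contains half of each parallelogram, and
$$
\Area K_m\geq Z_m+\tfrac12P_m=\tfrac12(Z_m+Z_{m+1}).
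$$

\smallskip
Since $P_m=Z_{m+1}-Z_m$, the proposition follows from the two steps and \eqref{abel}.
\end{proof}

\section{Proof of the area bounds}\label{proofs}
In this section, we integrate the inequalities of Section \ref{comparison} with the help of Theorem \ref{constant}. We then check that the resulting bounds are optimal.

\smallskip
We start with the lower bound.

\begin{proposition}\label{lowM}
Every line $L_a$ satisfies $M(a)\geq\frac\pi2n\log n$.
\end{proposition}
\begin{proof}
For $R\geq k$, we have
$$
\int_0^Rg_k(s)\frac{ds}{s^2}=k+\int_k^R\frac{2ks-k^2}{s^2}\,ds=2k\log\frac Rk+\frac{k^2}R .
$$
Thus $\int_0^\infty(ng_1-g_n)s^{-2}ds=2n\log n$. By Proposition \ref{pointlow}, Tonelli's theorem and Theorem \ref{constant},
$$
2\pi M(a)\geq\int_0^\infty\int_\C\Area K_s(t)\,d^2t\,\frac{ds}{s^2}=\pi^2n\log n .
$$
\end{proof}

\begin{remark}
One has $4J^2=(\sum_i|w_i|^2)^2-|\sum_iw_i^2|^2$. Thus Proposition \ref{lowM} expresses cancellation in the sum $\sum_i(t-a_i)^{-2}$. Cancellation of the same kind, with a similar logarithmic term, appears in the sharp $L^1$ estimate for the Beurling transform of a characteristic function, see \cite{As,EH}. We do not use these results.
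\end{remark}

For collinear points, Proposition \ref{lowM} gives only half of the bound that we want for $A(a)$. A different argument recovers the factor of two.

\begin{proposition}\label{lowreal}
If $a_1,\ldots,a_n$ are collinear, then $A(a)\geq\frac\pi2n\log n$.
\end{proposition}
\begin{proof}
After an affine change of $t$ and a renumbering, we may assume that $a_1<\cdots<a_n$ are real. Then $A(a)=\int_{\mathbb H}J\,d^2t$ and
\begin{equation}\label{realbracket}
[w_i,w_j]=\frac{(a_i-a_j)\im t}{|t-a_i|^2|t-a_j|^2}.
\end{equation}
So $\int_{\mathbb H}[w_i,w_j]\,d^2t=-\frac{\pi^2}2$ for all $i<j$, by Lemma \ref{passare}.

\smallskip
Consider the skew-symmetric matrix $\omega$ with entries
$$
\omega_{ij}=\frac1\pi\int_{i-1}^i\int_{j-1}^j\frac{dy\,dx}{y-x},\qquad i\neq j.
$$
Up to sign, these are the matrix coefficients of the Hilbert transform between the characteristic functions of the intervals $(i-1,i)$. These functions are orthonormal, and the Hilbert transform is an isometry of $L^2(\R)$, so $\omega$ has operator norm at most one. For $u,v\in\R^n$, the number $u^T\omega v$ does not change if we replace $v$ by its component orthogonal to $u$. Hence $|u^T\omega v|$ is at most the area of the parallelogram spanned by $u$ and $v$. For $u=\re w$ and $v=\im w$, this gives
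$$
J\geq-\sum_{i<j}\omega_{ij}[w_i,w_j].
$$
A direct integration shows that $\pi\sum_{i=1}^{j-1}\omega_{ij}=j\log j-(j-1)\log(j-1)$ for each $j\geq 2$. Therefore,
$$
A(a)\geq\frac{\pi^2}2\sum_{i<j}\omega_{ij}=\frac\pi2\,n\log n .
$$
\end{proof}

\begin{lemma}\label{equispaced}
We have $A(1,2,\ldots,n)\leq\frac\pi2n\log n+O(n)$.
\end{lemma}
\begin{proof}
We split $\int_{\mathbb H}J\,d^2t$ into three parts according to the value of $y=\im t$. By \eqref{amgm}, the strip $1\leq y\leq n$ contributes at most
$$\frac n2\int_1^n\frac\pi y\,dy=\frac\pi2\,n\log n.$$

For $y\geq n$, we have $|t-j|\geq\frac12|t|$ for $1\leq j\leq n$. Then \eqref{realbracket} gives $J\leq16n^2|t|^{-3}$, so this part contributes at most $16\pi n$.

\smallskip
It remains to consider $0<y<1$. If $|t-j|<\frac12$ for some $1\leq j\leq n$, then $\sum_{i\neq j}|w_i|^2$ is bounded by an absolute constant, and thus $J=O(|t-j|^{-1})$. So each of these $n$ half-discs contributes $O(1)$. By \eqref{amgm}, the rest of the strip contributes at most $\frac n2$ times the integral of $|t|^{-2}$ over $\{0<y<1,\ |t|\geq\frac12\}$, which is finite.
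\end{proof}

\begin{theorem}\label{mainlow}
Every line $L_a\subset(\C^*)^n$ satisfies $A(a)\geq\frac\pi2n\log n$, and
$$
\inf_aA(a)=\frac\pi2\,n\log n+O(n).
$$
\end{theorem}
\begin{proof}
Combine Lemma \ref{areaformula}, Propositions \ref{lowM} and \ref{lowreal}, and Lemma \ref{equispaced}.
\end{proof}

\begin{corollary}
Conjecture \ref{conjlow} is true, and the largest admissible constant is $c=\frac\pi2$.
\end{corollary}

\medskip
We turn to the upper bound.

\begin{theorem}\label{mainup}
For every $n\geq3$, we have
$$
\sup_aA(a)=\sup_aM(a)=\pi^2\sum_{k=1}^{n-1}\sqrt k ,
$$
and neither supremum is attained.
\end{theorem}
\begin{proof}
Let $i,j,k\geq1$ be distinct. The function $[w_i,w_k]$ is unbounded near $t=a_i$, while $[w_j,w_k]$ is bounded there. Thus $[w_i,w_k]$ and $[w_i,w_k]^2-[w_j,w_k]^2$ are nonzero real analytic functions on $\C\setminus\{a_1,\ldots,a_n\}$. It follows that the inequality of Proposition \ref{pointup} is strict for almost all $t$. By Theorem \ref{constant},
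$$
M(a)<\pi^2\sum_{m\geq1}c_m\big(ng_1(m)-g_n(m)\big)=\pi^2\sum_{k=1}^{n-1}\sum_{m\geq1}c_m\,(g_1+g_k-g_{k+1})(m).
$$
The number $(g_1+g_k-g_{k+1})(m)$ equals $2m-1$ for $m\leq k$ and $2k$ for $m>k$. In other words, it equals $Z_m+Z_{m+1}$ for the sequence $Z_m=\min(m-1,k)$. By \eqref{abel}, the inner sum is $d_1+\cdots+d_k=\sqrt k$. This proves
$$
A(a)\leq M(a)<\pi^2\sum_{k=1}^{n-1}\sqrt k .
$$

\smallskip
That this value is approached is a special case of the degeneration formula of \cite{N1}, and we check it directly. Take $a_j=({\rm i}R)^j$ with $R>1$. These points are not collinear, so $A(a)=M(a)$. The annuli $R^{j-\frac12}<|t|<R^{j+\frac12}$ for $j=2,\ldots,n$ are disjoint. After the substitution $t=a_jz$, the integral of $J$ over the $j$-th annulus is at least
$$
\int_{R^{-1/2}<|z|<R^{1/2}}\Big(\sum_{l<j}\Big[\frac1{z-a_l/a_j},\frac1{z-1}\Big]^2\Big)^{1/2}d^2z .
$$
As $R\to\infty$, the integrand tends to $\sqrt{j-1}\,\big|[\frac1z,\frac1{z-1}]\big|$. By Fatou's lemma and \eqref{pair}, the lower limit of the integral is at least $\pi^2\sqrt{j-1}$. It remains to sum over $j$.
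\end{proof}

\begin{corollary}
Conjecture \ref{conjup} is true.
\end{corollary}

\section{Minimal area in the case of $n=3$}\label{three}
In this section, we prove Conjecture \ref{conjmin}. We first show that the amoebas of all real lines in $(\C^*)^3$ are, up to translation, pieces of a single surface. Then we compare these pieces.

\smallskip
After an affine change of $t$ and a renumbering, three collinear points become $(-\alpha,0,\beta)$ with $\alpha,\beta>0$ and $\alpha+\beta=1$. We put $\kappa=\alpha-\beta\in(-1,1)$ and denote the area of the amoeba by $A_\kappa$. By symmetry, $A_{-\kappa}=A_\kappa$.

\begin{definition}
For $(u,v)\in(-1,1)^2$, we put $\xi=\sqrt{1-u^2}$, $\eta=\sqrt{1-v^2}$ and
$$
G(u,v)=\frac14\Big(\sqrt{2+2u^2+(1+v)^2}+\sqrt{2+2u^2+(1-v)^2}\Big).
$$
We denote by $E_\kappa$ the set of $(u,v)\in(-1,1)^2$ such that $uv-\xi\eta<\kappa<uv+\xi\eta$.
\end{definition}

The function $G$ depends only on $|u|$ and $|v|$, and it is strictly increasing in $|u|$. Since it is even and convex in $v$, it is nondecreasing in $|v|$.

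\begin{lemma}\label{ellipse}
We have
$$
A_\kappa=\int_{E_\kappa}G(u,v)\,\frac{du\,dv}{\xi^2\eta^2}.
$$
\end{lemma}
\begin{proof}
For $t\in\mathbb H$, we put
$$
X=\frac{2\sqrt{\alpha\beta}\,\re t}{|t|^2+\alpha\beta},\qquad v=\frac{|t|^2-\alpha\beta}{|t|^2+\alpha\beta},\qquad u=\kappa v-\sqrt{1-\kappa^2}\,X .
$$
The functions $X$ and $v$ are two of the coordinates of the stereographic image of $t/\sqrt{\alpha\beta}$ on the unit sphere. So $t\mapsto(X,v)$ is a diffeomorphism of $\mathbb H$ onto the unit disc, and $t\mapsto(u,v)$ is a diffeomorphism onto the ellipse $(u-\kappa v)^2<(1-\kappa^2)(1-v^2)$. This inequality is equivalent to $(\kappa-uv)^2<(1-u^2)(1-v^2)$, so the ellipse is $E_\kappa$.

\smallskip
Using $1-\kappa^2=4\alpha\beta$, we find
$$
|t+\alpha|^2=\alpha\,\frac{1-u}{1-v},\qquad|t|^2=\alpha\beta\,\frac{1+v}{1-v},\qquad|t-\beta|^2=\beta\,\frac{1+u}{1-v}.
$$
Thus, up to a translation, the amoeba is parametrized by
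$$
(u,v)\mapsto\frac12\Big(\log\frac{1-u}{1-v},\ \log\frac{1+v}{1-v},\ \log\frac{1+u}{1-v}\Big).
$$
The three $2\times2$ minors of the derivative of this map have absolute values
$$\frac{1+u}{2\xi^2\eta^2},\qquad \frac{1-u}{2\xi^2\eta^2},\qquad \frac{1+v}{2\xi^2\eta^2}.$$
So the area element is $\sqrt{2+2u^2+(1+v)^2}\,\frac{du\,dv}{2\xi^2\eta^2}$. Averaging over the symmetry $(u,v)\mapsto(-u,-v)$ of $E_\kappa$ gives the formula.
\end{proof}

\begin{proposition}\label{monotone}
If $0\leq\kappa_1<\kappa_2<1$, then $A_{\kappa_1}<A_{\kappa_2}$.
\end{proposition}
\begin{proof}
Let $I=(\kappa_1,\kappa_2)$. Almost everywhere on the square $(-1,1)^2$, the characteristic functions satisfy
$$
1_{E_{\kappa_2}}-1_{E_{\kappa_1}}=1_I(uv-\xi\eta)-1_I(uv+\xi\eta).
$$
By Lemma \ref{ellipse} and dominated convergence, $A_{\kappa_2}-A_{\kappa_1}$ is the limit as $R\to\infty$ of
$$
\Delta_R=\int_{R^{-1}<\eta/\xi<R}\big(1_I(uv-\xi\eta)-1_I(uv+\xi\eta)\big)\,G\,\frac{du\,dv}{\xi^2\eta^2}.
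$$

We substitute $u=\cos\varphi$ and $v=\cos(\varphi+\delta)$, where $0<\varphi<\pi$ and $-\pi<\delta<\pi$. Up to a null set, this covers the square twice. On the two sheets, we have $\sin(\varphi+\delta)=\pm\eta$ and $\cos\delta=uv\pm\xi\eta$. Hence
$$
\Delta_R=-\int_{\cos\delta\in I}\int_{R^{-1}<|r|<R}\frac{G\,d\varphi\,d\delta}{\sin\varphi\,\sin(\varphi+\delta)},
\qquad\text{where } r=\frac{\sin(\varphi+\delta)}{\sin\varphi}.
$$
For fixed $\delta\neq0$, the map $\varphi\mapsto r=\cos\delta+\sin\delta\cot\varphi$ is a diffeomorphism of $(0,\pi)$ onto $\R$, and
\begin{equation}\label{xieta}
\xi^2=\frac{\sin^2\delta}{1-2r\cos\delta+r^2},\qquad\eta^2=r^2\xi^2 .
\end{equation}
In particular, $\xi$ and $\eta$ are bounded away from zero on the domain of integration, so the integrals over both sheets converge absolutely. Let $G_\delta(r)$ be the value of $G$ at the point with parameters $\delta$ and $r$. Since $|dr/d\varphi|=|\sin\delta|/\sin^2\varphi$, we get
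$$
\Delta_R=\int_{\cos\delta\in I}\int_{1/R}^R\big(G_\delta(-r)-G_\delta(r)\big)\,\frac{dr}r\,\frac{d\delta}{|\sin\delta|}.
$$
Here $\cos\delta>0$ and $r>0$. By \eqref{xieta}, both $|u|$ and $|v|$ are larger at $-r$ than at $r$, so $G_\delta(-r)>G_\delta(r)$. Thus $\Delta_R$ is positive and increasing for $R>1$, and its limit is positive.
\end{proof}

\begin{theorem}
Conjecture \ref{conjmin} is true.
\end{theorem}
\begin{proof}
We have $A(0,\alpha,1)=A_{1-2\alpha}$, so the first claim is Proposition \ref{monotone}. The reduction to collinear points is due to Nisse \cite{N1}. By \eqref{old} and Lemma \ref{areaformula}, collinear triples have $A(a)\leq\frac32\pi^2$, and all other triples have $A(a)\geq\sqrt3\,\pi^2>\frac32\pi^2$. So the minimum is attained exactly at the collinear triples with $\kappa=0$.
\end{proof}

\section{Future directions}\label{future}
We do not know the linear term in Theorem \ref{mainlow}, or the lines of least area for $n\geq4$. It would also be interesting to find an analog of Theorem \ref{constant} for $k$-planes in general position. We expect the least $2k$-dimensional volume of their amoebas to have order $(n\log n)^k$ for fixed $k$, but we have no proof of this for $k\geq2$.

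\end{document}
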